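\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Trop}{Trop}

\title{A Multiscale Catastrophe Principle for L\'evy Processes and\\ Random Walks with Lognormal Increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

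\begin{document}
\maketitle

\begin{abstract}
\noindent
For processes with lognormal-type increments, the available sample-path large deviation bounds count the jumps of macroscopic size. They do not match on critical events, and the standard large deviation principle (LDP) is known to fail in the Skorokhod space.
This article finds the exact logarithmic decay rate for path events described by polynomial inequalities, in any dimension and with dependent coordinates.
The rate is the least total cost of finitely many jumps of sizes $n^{a_1},\dots,n^{a_k}$, where the exponents range over rational polyhedra. For lognormal vectors it is the smallest value of finitely many quadratic programs.
The limit exists when the constraints are relaxed or tightened by $n^\delta$, for all but countably many $\delta>0$. No such tolerance is needed for unions of convex events that satisfy a Slater condition.
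We deduce a standard LDP, with a good rate function, for the orders of magnitude of path extrema.
The proof rests on a deterministic result: a diffusive path in a semialgebraic domain can be replaced by a corridor of bounded complexity.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the logarithmic decay rate of a large class of sample-path events for processes with lognormal-type increments, including critical events on which the known bounds disagree.
Let $X$ be a centered L\'evy process or random walk in $\R^d$, and let $\bar X_n(t)=X(nt)/n$ for $t\in[0,1]$.
In the basic one-dimensional case the jumps have tail $\exp(-r(\log x))$, where $r$ is regularly varying with index $\gamma>1$. The ordinary lognormal law has $\gamma=2$.

Large values of $X(n)$ are produced by a single big jump; see \cite{DDS} for the range of this principle and \cite{HLMS} for its functional form.
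General path events may require several jumps. This \emph{catastrophe principle} was established in \cite{RBZ} for regularly varying tails and in \cite{BBRZ} for Weibull tails.
In the lognormal case, Su and Rhee \cite{SR} proved the extended LDP in the sense of \cite{BM}:
\begin{equation}\label{eq:SR}
-\inf_{A^\circ}\mathcal N\le\liminf_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{r(\log n)}\le\limsup_{n\to\infty}\frac{\log\P(\bar X_n\in A)}{r(\log n)}\le-\lim_{\epsilon\downarrow0}\inf_{A^\epsilon}\mathcal N .
\end{equation}
Here $\mathcal N$ counts the jumps of a non-decreasing step function and is infinite on other paths, and $A^\epsilon$ is the $\epsilon$-neighborhood of $A$ in the $J_1$ metric.
They also treated several independent coordinates.

The two sides of \eqref{eq:SR} often differ. This already happens in the application given in \cite{SR}, the crossing of a level $b$ by jumps of size at most $c$, when $b/c$ is an integer.
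Su and Rhee also showed that the neighborhood $A^\epsilon$ cannot be dispensed with. Their counterexample uses one jump of size $n\log n$ and one of size $n^{2/3}$, and it points to what \eqref{eq:SR} misses.
A jump of size $n^a$ costs $a^\gamma r(\log n)$ but is invisible in $\bar X_n$ when $a<1$, while typical Gaussian fluctuations cost nothing.
To find the rate of a critical event, one has to know on every scale what diffusion can do for free and what must be paid for with jumps.
There is no simple answer for arbitrary events, because the probability that a Brownian motion stays in a domain depending on $n$ can decay at any speed.

We solve the problem for events described by polynomial inequalities.
The path may be required to visit given sets in a given order, to stay in a given space-time domain, and to obey constraints on its jumps. The sets need not be convex or connected, and they may depend on $n$ and on free parameters.
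We write such an event as $\{\Phi_n(X)\le0\}$, where $\Phi_n$ measures by how much the constraints are violated. Section~\ref{sec:principle} shows that, for all but countably many $\delta>0$,
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\frac{\log\P(\Phi_n(X)\le\pm n^{\delta})}{r(\log n)}=-\min\Big\{\sum_{i=1}^k\Psi(a_i):\ k\ge0,\ (\pm\delta,a_1,\dots,a_k)\in\Pi_k\Big\}.
\end{equation}
Here $\Psi(a)$ is the cost of a jump whose coordinates have orders of magnitude $a\in\R^d$, and each $\Pi_k$ is a finite union of rational polyhedra that depends only on $\Phi$.
The tolerance in \eqref{eq:SR} is $\epsilon n$ in these units. The tolerance in \eqref{eq:intro} may be far below the scale $\sqrt n$ of the central limit theorem, and the two bounds coincide.

Section~\ref{sec:convex} removes the tolerance for unions of convex events under a Slater condition.
Section~\ref{sec:ldp} shows that a standard LDP does hold once path extrema are measured by their orders of magnitude.
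Section~\ref{sec:light} gives a dichotomy between polynomial and stretched exponential decay for lighter tails, which appears to be new even for Brownian motion.
Section~\ref{sec:examples} settles the critical case left open in \cite{SR}. It also gives a fixed set with a fractional rate, and an event whose rate stays bounded as $\delta\downarrow0$ although the number of jumps it needs tends to infinity.

Jumps of different orders appear in the analysis of a critically loaded two-server queue by Blanchet and Murthy \cite{BlM}. Quadratic programs govern the tails of sums and differences of a fixed number of lognormal variables, as shown by Gulisashvili and Tankov \cite{GT}. Sums of dependent Weibull-type vectors are treated in \cite{GPT}.
Our proof separates the big jumps from the rest of the path, as in \cite{RBZ,BBRZ,SR}, and uses a classical chaining argument for the lower bound.
From real algebraic geometry it takes the L-regular cells of \cite{Ku,KP} and the logarithmic limit sets of \cite{Al}.
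The main new ingredient is Proposition~\ref{prop:corridor}, which reduces the question of what diffusion can do to a finite-dimensional one.

The definitions and the geometric tools are collected in Section~\ref{sec:prelim}. All proofs, apart from the computations in the examples, are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The results stated here are deterministic and are proved in Section~\ref{sec:proof-prelim}.
We write $|\cdot|$ for the Euclidean norm and for the length of an interval, $B(x,\rho)$ for a closed ball, and $\|\cdot\|$ for the uniform norm. Positive constants $c,C$ do not depend on $n$ and may change from line to line.
For $n>1$ and $y\in\R$, let
\[
\ell_n(y)=\sign(y)\,\frac{\log(|y|\vee1)}{\log n},
\]
and apply $\ell_n$ to vectors coordinatewise. Thus $\ell_n(y_n)\to a\neq0$ means that $y_n=\sign(a)\,n^{|a|+o(1)}$. For real $y,y'$,
\begin{equation}\label{eq:ell}
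|\ell_n(y)-\ell_n(y')|\le 2\log(1+|y-y'|)/\log n .
\end{equation}

A set is \emph{semialgebraic of complexity at most $N$} if it is a Boolean combination of sign conditions on at most $N$ real polynomials of degree at most $N$. A function is semialgebraic if its graph is.
We use the Tarski--Seidenberg theorem freely \cite{BCR}: a set defined from semialgebraic sets by a first-order formula is semialgebraic, and its complexity is bounded in terms of the formula and the complexities of those sets. The bound does not depend on any real coefficients.

For a c\`adl\`ag path $\xi:[0,n]\to\R^d$, with $\xi(0-)=\xi(0)$, let $\xi[t]=(t,\xi(t-),\xi(t),\xi(n))$.

\begin{definition}\label{def:tame}
A \emph{tame functional} is a sequence $\Phi=(\Phi_n)$ of the form
\begin{gather*}
\Phi_n(\xi)=\inf\big\{V_n(\theta,\bt;\xi):\ (n,\theta)\in\Theta,\ 0\le t_1\le\dots\le t_m\le n\big\},\\
V_n(\theta,\bt;\xi)=\max\Big\{g\big(n,\theta;\xi[t_1],\dots,\xi[t_m]\big),\ \sup_{0\le t\le n}h\big(n,\theta;\xi[t]\big)\Big\}.
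\end{gather*}
Here $\Theta\subset(1,\infty)\times\R^p$ is a semialgebraic set. The real functions $g$ and $h$ are semialgebraic in all their arguments, and Lipschitz in the arguments after the semicolon, uniformly in $(n,\theta)$. Either $g$ or $h$ may be omitted.
\end{definition}

Typically $g$ and $h$ are distances or signed distances to semialgebraic sets. Level crossings, large drawdowns, overflow in tandem queues, confinement between curves and caps on the jumps can all be written in this form. Integrals of the path, and constraints on all pairs of times, are not covered.
Let
\[
d_n(\xi,\xi')=\inf_\lambda\ \|\lambda-\mathrm{id}\|\vee\|\xi\circ\lambda-\xi'\|
\]
be the $J_1$ distance on $[0,n]$, where $\lambda$ ranges over the increasing homeomorphisms of $[0,n]$. The definition gives
\begin{equation}\label{eq:lip}
\Phi_n(\xi)\le\Phi_n(\xi')+C\,d_n(\xi,\xi').
\end{equation}

For $D\subset\R\times\R^d$, let $D_t=\{x:(t,x)\in D\}$. For a finite set $\T\subset\R$ of \emph{knots}, let $\rho_\T(t)=\sqrt{\dist(t,\T)}$. The intervals between consecutive knots are called \emph{gaps}.

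\begin{definition}
Let $K\ge1$. A \emph{$K$-corridor in $D$} over a compact interval $U$ consists of a finite set $\T\subset U$ containing the endpoints of $U$ and an absolutely continuous path $w:U\to\R^d$ such that
\[
|w'(t)|\le K/\rho_\T(t)\quad\text{for a.e. }t\in U,\qquad B\big(w(t),\rho_\T(t)/K\big)\subset D_t\quad\text{for all }t\in U .
\]
\end{definition}

A concatenation of $K$-corridors is a $K$-corridor. If there are $q$ gaps, then integrating over each half-gap and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:holder}
|w(t)-w(t')|\le 2K\sqrt{2q\,|t-t'|}.
\end{equation}
When $K$ and $q$ are bounded, a diffusive process follows a corridor with polynomially large probability (Lemma~\ref{lem:follow}). The next two results lead to a converse.

\begin{lemma}\label{lem:shortcut}
For every $N_0$ there is an $N$ with the following property. Let $S\subset\R\times\R^d$ have complexity at most $N_0$, and let $\lambda>0$. Consider finitely many points $(t_i,x_i)\in S$ with increasing $t_i$ and with $|x_i-x_j|\le\lambda|t_i-t_j|$ for all $i,j$.
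Call the graph of a $3\lambda$-Lipschitz semialgebraic function an \emph{arc} if it lies in $S$ and has complexity at most $N$.
\begin{enumerate}[(a)]
\item The points can be colored with $N$ colors so that any two points of the same color are joined by an arc.
\item One can pass from the first point to the last, forward in time, by at most $N$ arcs and fewer than $N$ steps from a point to its successor.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:corridor}
For every $N_0$ there is an $N_1$, and for every $N_0$ and every integer $A\ge1$ there is a $C$, with the following property.
Let $D\subset\R\times\R^d$ be an open semialgebraic set of complexity at most $N_0$, and let $M\ge2$. Let $f$ be a path on a compact interval $U$ with $|U|\le M^A$, and suppose that
\begin{enumerate}[(a)]
\item $|f(t)-f(t')|\le M\sqrt{|t-t'|}$ for all $t,t'\in U$;
\item $B(f(t),1)\subset D_t$ for all $t\in U$;
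\item every interval $U'\subset U$ contains a time $t$ with $B(f(t),\sqrt{|U'|}/M)\subset D_t$.
\end{enumerate}
Then there is a $CM^{3/2}$-corridor in $D$ over $U$ that has at most $N_1$ knots, and whose path is semialgebraic of complexity at most $N_1$ and agrees with $f$ at the endpoints of $U$.
\end{proposition}

It is essential that $N_1$ does not depend on $A$. We will take $M$ to be an arbitrarily small power of $n$, and the corridors will still belong to a single finite-dimensional family.
The last tool converts such a family into polyhedra. For $S\subset(1,\infty)\times\R^p$, let $\Trop(S)\subset\R^p$ be the set of limits of $\ell_n(y)$ along sequences $(n,y)\in S$ with $n\to\infty$.

\begin{lemma}\label{lem:trop}
Let $S$ be semialgebraic.
\begin{enumerate}[(a)]
\item $\Trop(S)$ is a finite union of closed rational polyhedra.
\item If $a\in\Trop(S)$, then for \emph{every} large $n$ there is a point $(n,y_n)\in S$ such that $\ell_n(y_n)\to a$, and such that the coordinates of $y_n$ with $a_j=0$ stay bounded.
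\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:main}

From now on, $X$ is either a centered L\'evy process in $\R^d$ or the path $X(t)=Z_1+\dots+Z_{\lfloor t+1/2\rfloor}$ of a centered random walk in $\R^d$. The shift by $1/2$ only serves to avoid a jump at time $n$.
In both cases the increments of $X$ over the intervals $[j-1,j]$ are i.i.d.\ path segments.
We assume that $X(1)$ has a finite, nonsingular covariance matrix. Let $\nu$ be the restriction to $\{|z|>1\}$ of the L\'evy measure or of the law of $Z_1$.

\subsection{The multiscale catastrophe principle}\label{sec:principle}

\begin{assumption}\label{ass}
There are a regularly varying function $r$ with index $\gamma>1$ and a lower semicontinuous function $\Psi:\R^d\to[0,\infty]$, with $\Psi(0)=0$ and $\Psi(a)\ge c|a|^\gamma$, such that the following hold with $v_n=r(\log n)$.
\begin{enumerate}[(a)]
\item For closed $F\subset\R^d$, \ $\limsup_n v_n^{-1}\log\nu\{z:\ell_n(z)\in F\}\le-\inf_F\Psi$.
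\item If $\eta>0$ and $\ell_n(z_n)\to a\ne0$, then $\liminf_n v_n^{-1}\log\nu(B(z_n,n^\eta))\ge-\Psi(a)$.
\end{enumerate}
\end{assumption}

Condition (b) is a local regularity condition, which \cite{SR} does not impose. The main examples are as follows.
\begin{enumerate}[(E1)]
\item Let $d=1$, let the jumps be bounded below, and let $\nu$ have a density $\exp(-(1+o(1))r(\log z))$ as $z\to\infty$. Then $\Psi(a)=a^\gamma$ for $a\ge0$ and $\Psi(a)=\infty$ for $a<0$.
\item Let $X$ be a L\'evy process with independent coordinates as in (E1), with $r_j=\lambda_jr$. Then $\Psi(a)=\lambda_j|a|^\gamma$ on the $j$-th positive half-axis, and $\Psi=\infty$ off these half-axes.
\item Let the jumps be a constant shift of $(e^{G_1},\dots,e^{G_d})$, where $G$ is Gaussian with nonsingular covariance $\Sigma$. Then $r(x)=x^2$ and
\begin{equation}\label{eq:lognormal}
\Psi(a)=\min\big\{\tfrac12\,b^{\mathsf T}\Sigma^{-1}b:\ b^+=a\big\},
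\end{equation}
where $b^+$ is the coordinatewise positive part and $\min\emptyset=\infty$.
Indeed, $\ell_n$ of the jump equals $(G/\log n)^+$ up to $O(1/\log n)$, which gives (a). For (b), let $b$ attain the minimum. Confine the coordinates of the jump with $a_j>0$ to unit intervals around those of $z_n$, and the other $G_j$ to unit intervals around $b_j\log n$. This confines $G$ to a box of volume at least $n^{-C}$ on which $G/\log n\to b$.
\end{enumerate}

The rate function is defined in terms of finitely many jumps joined by corridors.

\begin{definition}
A \emph{scenario} on $[0,n]$ consists of a constant $K\ge1$, a set of knots $\T\subset[0,n]$ containing $0$ and $n$, and a \emph{central path}
\[
\xi_0=w+\sum_{i=1}^kz_i\one_{[\tau_i,n]} .
\]
Here $0<\tau_1<\dots<\tau_k<n$ are knots, $z_i\in\R^d$, and $w$ is absolutely continuous with $w(0)=0$ and $|w'|\le K/\rho_\T$ a.e.
The \emph{bundle} of the scenario is the set of paths $\xi_0+\zeta$ with $\zeta$ continuous and $|\zeta|\le\rho_\T/K$.

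A \emph{scenario sequence with exponents} $a=(a_1,\dots,a_k)\in(\R^d)^k$ consists of one scenario for each large $n$, such that $K$ and $\#\T$ are bounded and $\ell_n(z_i)\to a_i$. Its \emph{cost} is $\Psi(a)=\sum_i\Psi(a_i)$.
\end{definition}

Fix a tame functional $\Phi$. Call the pair $(s,a)$ \emph{attainable} if there are a scenario sequence with exponents $a$ and numbers $u_n$ with $\ell_n(u_n)\to s$ such that $\Phi_n\le u_n$ on the $n$-th bundle. Let
\[
I(s)=\inf\{\Psi(a):\ (s,a)\text{ is attainable}\},\qquad s\in\R .
\]
This is a non-increasing function with values in $[0,\infty]$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, let $\Phi$ be a tame functional, and let $\ell_n(u_n)\to s\in\R$.
\begin{enumerate}[(i)]
\item We have
\[
-I(s-)\le\liminf_{n\to\infty}\frac{\log\P(\Phi_n(X)\le u_n)}{r(\log n)}\le\limsup_{n\to\infty}\frac{\log\P(\Phi_n(X)\le u_n)}{r(\log n)}\le-I(s+).
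\]
In particular, the limit exists and equals $-I(s)$ for all but countably many $s$.
\item There are sets $\Pi_k\subset\R\times(\R^d)^k$ of attainable pairs, $k\ge0$, which depend only on $\Phi$ and are finite unions of closed rational polyhedra, with the following property. For all $\delta>0$ and $b<\infty$ there is a $k_0$ such that
\[
I(s)=\min\{\Psi(a):\ k\le k_0,\ (s,a)\in\Pi_k\}\qquad\text{whenever }|s|\ge\delta\text{ and }I(s)<b .
\]
\item Suppose that $s\ne0$, and that $I$ is finite and continuous at $s$. Let $0<\eta<(|s|\wedge1)/3$, and list in order of time the jumps $z_1,\dots,z_k$ of $X$ in $[0,n]$ whose norm exceeds $n^\eta$. Conditionally on $\Phi_n(X)\le u_n$, the distance from $(\ell_n(z_1),\dots,\ell_n(z_k))$ to the set
\[
\{a\in(\R^d)^k:\ (s,a)\text{ is attainable and }\Psi(a)=I(s)\}
\]
tends to zero in probability.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:qp}
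For the lognormal vectors of (E3), on each set $\{s:|s|\ge\delta,\ I(s)<b\}$ the rate $I(s)$ is the smallest value of finitely many strictly convex quadratic programs, and it is piecewise quadratic with finitely many pieces.
If $s\ne0$ and the entries of $\Sigma$ are rational, then $I(s)$ is rational or infinite.
\end{corollary}

\begin{remark}\label{rem:sharp}
At a discontinuity of $I$ the limit need not exist. Take an aperiodic integer-valued walk with steps bounded below and $\P(Z_1=z)=\exp(-(1+o(1))\log^2z)$, and let $\Phi_n(\xi)=|\xi(n)-n/2|$. The event $\{\Phi_n(X)\le0\}$ is empty for odd $n$. For even $n$ its probability is $\exp(-(1+o(1))\log^2n)$, by the local limit theorem and the upper bound in (i). Thus both bounds in (i) can be attained.
\end{remark}

\subsection{Critical events without tolerance}\label{sec:convex}

Theorem~\ref{thm:main} gives the exact rate of the event $\{\Phi_n(X)\le0\}$ itself whenever $I(0-)=I(0+)$. We now give a general criterion for this.
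Call a cone $\mathcal C\subset\R^d$ \emph{cheap} if there is a $C$ such that $\Psi(a)\le C|a|^\gamma$ for every limit point $a$ of a sequence $\ell_n(z_n)$ with $z_n\in\mathcal C$. Examples are $[0,\infty)$ in (E1), the union of the positive half-axes in (E2), and $[0,\infty)^d$ in (E3).

\begin{theorem}\label{thm:convex}
Let Assumption~\ref{ass} hold, and let $\Phi$ be a tame functional for which $g$ and $h$ are convex in the spatial variables.
Suppose that there are $c,C>0$ and a cheap cone $\mathcal C$ such that the following Slater condition holds for large $n$.
Whenever $V_n(\theta,\bt;\xi)\le cn$ for some path with $\xi(0)=0$, there is a step function $\xi^*$ with $\xi^*(0)=0$ and $V_n(\theta,\bt;\xi^*)\le-cn$. It has at most $C$ jumps, which lie in $\mathcal C\cap B(0,Cn)$ and occur at times in $(0,n)\setminus\{t_1,\dots,t_m\}$.

Then $I(0-)=I(0+)$, and
\[
\lim_{n\to\infty}\frac{\log\P(\Phi_n(X)\le0)}{r(\log n)}=\lim_{n\to\infty}\frac{\log\P(\Phi_n(X)<0)}{r(\log n)}=-I(0).
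\]
\end{theorem}

The step function $\xi^*$ may have more jumps than the optimal scenario, so the two sides of \eqref{eq:SR} may well differ for these events.

\subsection{A standard LDP for orders of magnitude}\label{sec:ldp}

Consider a statistic of the form
\begin{equation}\label{eq:F}
F_n(\xi)=G\big(n;M_1(\xi),\dots,M_p(\xi)\big)\in\R^{p'},\qquad M_j(\xi)=\sup_{0\le t\le n}\varphi_j(n;\xi[t]).
\end{equation}
Here $G$ and the $\varphi_j$ are semialgebraic, and Lipschitz in the arguments after the semicolon, uniformly in $n$. The $M_j$ may be terminal values, maxima, largest jumps, or terminal workloads of queues. The map $G$ may recenter them or take differences, so $F_n$ can detect cancellations of any polynomial order.

For $y\in\R^{p'}$ and $\epsilon>0$, let $I_{F,\epsilon}(y)$ be the infimum of the costs of the scenario sequences such that, for all large $n$, $|\ell_n(F_n(\xi))-y|_\infty\le\epsilon$ on the $n$-th bundle. Let $I_F=\sup_{\epsilon>0}I_{F,\epsilon}$.

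\begin{theorem}\label{thm:ldp}
Under Assumption~\ref{ass}, the random vectors $\ell_n(F_n(X))$ satisfy the standard LDP in $\R^{p'}$ with speed $r(\log n)$ and good rate function $I_F$.
\end{theorem}

\subsection{A dichotomy for lighter tails}\label{sec:light}

Decay at the speed $r(\log n)$ can only be caused by the jumps, as the next result shows. It covers Brownian motion, light-tailed increments and Weibull-type increments.

\begin{theorem}\label{thm:light}
In place of Assumption~\ref{ass}, suppose that $\nu(|z|>x)\le\exp(-x^\kappa)$ for some $\kappa>0$ and all large $x$. For every tame functional $\Phi$ there is an $s_*\in\mathbb Q\cup\{\pm\infty\}$ with the following property. If $\ell_n(u_n)\to s$, then there are $c,C>0$ such that, for all large $n$,
\[
\P(\Phi_n(X)\le u_n)\ge n^{-C}\quad\text{if }s>s_*,\qquad\P(\Phi_n(X)\le u_n)\le\exp(-n^c)\quad\text{if }s<s_* .
\]
\end{theorem}

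\subsection{Examples}\label{sec:examples}

Let $X$ be as in (E1). In a scenario sequence of finite cost all exponents are non-negative, and $|w(t)|=O(\sqrt t)$ by \eqref{eq:holder}.

\paragraph{Boundary crossing in the critical case.}
Let $b=kc$ for an integer $k\ge1$, and let
\[
\Phi_n(\xi)=\max\Big\{bn-\sup_t\xi(t),\ \sup_t|\xi(t)-\xi(t-)|-cn\Big\}.
\]
The bounds in \cite{SR} place the rate of $\{\Phi_n(X)\le0\}$ between $k$ and $k+1$. We claim that
\[
I(s)=k\quad\text{for }-\tfrac12\le s<1,\qquad I(s)=k+|s|^\gamma\quad\text{for }-1<s<-\tfrac12 .
\]
At any level $o(n)$, at least $k$ jumps of exponent $1$ are needed. For $s<0$, any $k$ jumps fall short of $bn$ by at least $n^{|s|+o(1)}$. If $|s|>1/2$, then $w$ cannot make up the deficit, so a further jump of exponent at least $|s|$ is needed.
Conversely, for $s<0$ take $k$ jumps of size $cn-n^{|s|}$. Add $w(t)=(k+1)t\,n^{|s|-1}$ if $|s|\le1/2$, and a jump of size $(k+1)n^{|s|}$ otherwise. This proves the claim. Hence the rate in the critical case is exactly $k$.

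\paragraph{A fixed set with a fractional rate.}
Let $A=\{\xi:\xi(1)\ge0,\ |\xi(t)|\le\xi(1)^2\text{ for }t<1/2\}$. Then \eqref{eq:SR} only places the rate between $0$ and $1$. We have $\{\bar X_n\in A\}=\{\Phi_n(X)\le0\}$ for
\[
\Phi_n(\xi)=\inf_{\theta\ge0}\max\Big\{\theta-\xi(n),\ \sup_t\min\big(|\xi(t)|-\theta^2/n,\ n/2-t\big)\Big\}.
\]
Let $|s|<1/2$. Every bundle contains a path with $|\xi(t)|\ge c\sqrt n$ at some $t\le n/3$. This forces $\theta\ge cn^{3/4}$, and hence a jump of exponent at least $3/4$. One jump of size $3n^{3/4}$ at time $3n/4$ suffices, with $w=0$, $K=1$ and $\theta=2n^{3/4}$. Therefore
\[
\log\P(\bar X_n\in A)\sim-(3/4)^\gamma\,r(\log n).
\]

\paragraph{A cascade of jumps.}
Let $1/2<\alpha<\beta<1$ be rational, let $\lambda=\alpha/\beta$, and let $\Phi_n(\xi)$ be the largest distance from a point $(t,\xi(t))$ to the region $\{t\ge1,\ t^\alpha\le x\le t^\beta\}$. For $0<s<\alpha$ we claim that
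\[
I(s)=\sum_{i\ge0:\ \alpha\lambda^i>s}(\alpha\lambda^i)^\gamma .
\]
The constraint at time $n$ forces a jump of exponent at least $\alpha$. A jump of exponent $a>s$ fits between the curves only at a time $\tau\ge n^{a/\beta-o(1)}$. If $\lambda a>s$, then the path is at least $\tau^\alpha/2$ just before $\tau$, which forces an earlier jump of exponent at least $\lambda a$. Iterating gives the lower bound on $I(s)$.

Conversely, let $\tau_0=n$ and $\tau_{i+1}=(3\tau_i^\alpha)^{1/\beta}$. Take the step function that equals $2\tau_i^\alpha$ between $\tau_{i+1}$ and $\tau_i$ for each $i$ in the sum, and vanishes earlier. With $K=1$, its bundle lies in the region from the first jump on, and within $O(n^s)$ of it before. This proves the claim.

As $s\downarrow0$ the number of jumps tends to infinity, while $I(s)\to\alpha^\gamma/(1-\lambda^\gamma)<\infty$. So $I$ can have infinitely many discontinuities, and $k_0$ in Theorem~\ref{thm:main}(ii) must depend on $\delta$.

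\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:prelim}}\label{sec:proof-prelim}

In this subsection, bounds on complexity and on the number of pieces depend only on the dimension, the initial complexity, and the number $\epsilon$ below.

We use Kurdyka's L-regular decomposition \cite{Ku}, in the form for families given in \cite{KP}. It states that a bounded semialgebraic subset of $\R^p$ is a union of boundedly many sets of bounded complexity, each of which, in suitable orthonormal coordinates $(x',x_p)$, is a graph or a band:
\[
\{x'\in W,\ x_p=f(x')\}\qquad\text{or}\qquad\{x'\in W,\ f_-(x')<x_p<f_+(x')\}.
\]
Here $W$ is a $C^1$ submanifold of $\R^{p-1}$, and $f,f_\pm$ are $C^1$ functions on $W$ whose gradients are bounded by a constant $C_p$ that depends only on $p$.

\begin{proof}[Proof of Lemma~\ref{lem:shortcut}]
We first prove the following claim, which is a $C^1$ variant of the length estimate of Kurdyka and Orro \cite{KO}.

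\emph{Let $\epsilon>0$. A bounded semialgebraic set $S\subset\R^p$ can be colored with boundedly many colors so that any two points $x,y$ of the same color are joined by a continuous semialgebraic curve $\chi:[0,1]\to S$ of bounded complexity with $|\chi'-(y-x)|\le\epsilon|y-x|$ a.e.}

We use induction on $p$, the case $p=0$ being trivial. We may assume that $S$ is a single graph or band. Let $\epsilon'=\epsilon/(2C_p+3)$.
Split $W$ into boundedly many semialgebraic sets $W'$ on each of which the gradients of $f$ or $f_\pm$ vary by at most $\epsilon'$. Color each $W'$ by the induction hypothesis with $\epsilon'$, using different colors for different $W'$, and give $x$ the color of $x'$.

Let $x,y$ have the same color, and let $\psi$ be the curve in $W'$ from $x'$ to $y'$. The derivative of $f\circ\psi$ is within $(C_p+1)\epsilon'|y-x|$ of the constant $\langle\nabla f(x'),y'-x'\rangle$. Its oscillation is therefore at most $\omega=2(C_p+1)\epsilon'|y-x|$, and the same holds for $f_\pm\circ\psi$.

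For a graph, take $\chi=(\psi,f\circ\psi)$. The derivative of the last coordinate is within $\omega$ of its mean $y_p-x_p$.
For a band, let $\phi$ be the affine function on $[0,1]$ that goes from $x_p$ to $y_p$. Put $\phi_-=f_-\circ\psi+\kappa$ and $\phi_+=f_+\circ\psi-\kappa$, where $\kappa>0$ is so small that $\phi_-<\phi_+$ on $[0,1]$ and $\phi_-<\phi<\phi_+$ at $0$ and $1$. Take
\[
\chi=\big(\psi,\ \max(\phi_-,\min(\phi,\phi_+))\big).
\]
If $\phi_-\ge\phi$ somewhere, then $(\phi_--\phi)'$ takes both signs, so $|\phi_-'-\phi'|\le\omega$ a.e. The same applies to $\phi_+$. In all cases $|\chi'-(y-x)|\le\epsilon'|y-x|+\omega=\epsilon|y-x|$, and the claim follows.

For (a), intersect $S$ with a ball containing the given points, divide the space coordinates by $\lambda$, and apply the claim with $\epsilon=1/4$. Two given points with time difference $L>0$ are now at distance at most $\sqrt2L$. Along the curve that joins them, the time component has derivative at least $(1-\sqrt2/4)L$, and the space component has derivative of norm at most $(1+\sqrt2/4)L$. So the curve is the graph of a $3$-Lipschitz function.

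For (b), start at the first point, move by an arc to the last point of the same color, step to its successor, and repeat. No color is used twice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:corridor}]
We will apply Lemma~\ref{lem:shortcut} to sets of the form
\[
\big\{(\sigma,x):\ B(x,c_1+c_2|\sigma|)\subset D_{c_3+c_4\sigma+c_5\sigma^2}\big\}.
\]
Their complexity is bounded in terms of $N_0$ and $d$, so one constant $N$ serves for all of them.

\smallskip
\emph{Step 1: a corridor whose number of gaps depends on $A$.}
Let $L_j=M^{j-2}/4$ for $j\ge0$. We show by induction that over every interval $U'\subset U$ with $|U'|\le L_j$ there is a $6M^{3/2}$-corridor that agrees with $f$ at the endpoints and has at most $q_j$ gaps. Here $q_0=1$ and $q_{j+1}=(N+1)q_j+N$.

For $j=0$, take the chord of $f$, with knots at the two endpoints. By (a), it stays within $1/2$ of $f$ and has slope at most $M/\sqrt{|U'|}$. By (b), it is an $M$-corridor.

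Now let $U'=[t_-,t_+]$ with $L_j<|U'|\le L_{j+1}$, and put $L=L_j/4$. By (c), each interval $[t_-+(2i-1)L,\ t_-+2iL]\subset U'$, $i\ge1$, contains a time $t_i$ such that
\[
(t_i,f(t_i))\in S=\{(t,x):B(x,\sqrt L/M)\subset D_t\}.
\]
These times are at least $L$ apart, and they cut $U'$ into pieces of length at most $3L$. By (a), Lemma~\ref{lem:shortcut}(b) applies with $\lambda=M/\sqrt L$. It covers $U'$ by at most $N$ arcs and at most $N+1$ of these pieces. The induction hypothesis applies to the pieces.
On an arc, put knots at the two endpoints. Then $\rho_\T\le2\sqrt{ML}$. So the slope is at most $3M/\sqrt L\le6M^{3/2}/\rho_\T$, and the available radius is $\sqrt L/M\ge\rho_\T/(2M^{3/2})$. This completes the induction.

Since $|U|\le L_{A+4}$, there is a $6M^{3/2}$-corridor over $U$ with at most $q_{A+4}$ gaps.

\smallskip
\emph{Step 2: removing knots.}
We show that a $K$-corridor $(w,\T)$ with $q\ge2^{2N+2}$ gaps can be replaced by a $12qK$-corridor that has the same end values and fewer gaps.

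Start with the block of all gaps, and select a longest gap in it. The remaining gaps form a left and a right block. Keep one with the larger number of gaps, and repeat. After $2N+1$ selections the block is still non-empty; let $\tau$ be an endpoint of one of its gaps.
Each selected gap $U'$ was a longest gap in a block that covers $\tau$. Hence
\[
|U'|\ge\frac1q\max_{t\in U'}|t-\tau| .
\]
At least $N+1$ selected gaps lie on the same side of $\tau$, say on the right. Let $t_0<\dots<t_N$ be their midpoints, and let $\sigma_i=\sqrt{t_i-\tau}$. Then $\rho_\T(t_i)^2\ge\sigma_i^2/(2q)$, so
\[
(\sigma_i,w(t_i))\in S=\Big\{(\sigma,x):B\big(x,|\sigma|/(K\sqrt{2q})\big)\subset D_{\tau+\sigma^2}\Big\}.
\]
For $i<j$ we have $\sigma_j^2/(2q)\le t_j-t_i\le2\sigma_j(\sigma_j-\sigma_i)$. This gives $\sqrt{t_j-t_i}\le2\sqrt{2q}\,(\sigma_j-\sigma_i)$, and by \eqref{eq:holder},
\[
|w(t_j)-w(t_i)|\le8qK(\sigma_j-\sigma_i).
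\]
By Lemma~\ref{lem:shortcut}(a), two of these $N+1$ points, with indices $i<j$, are joined in $S$ by the graph of a $24qK$-Lipschitz function $y$.

Replace $w(t)$ by $y(\sqrt{t-\tau})$ on $[t_i,t_j]$, and delete the knots in $(t_i,t_j)$. There is at least one such knot. Let $\T'$ be the set of remaining knots.
Outside $[t_i,t_j]$ we have $\rho_{\T'}=\rho_\T$, because $t_i$ and $t_j$ are midpoints of gaps. On $[t_i,t_j]$ we have $\rho_{\T'}(t)\le\sqrt{t-\tau}$, because $\tau\in\T'$. There the new path has slope at most $12qK/\sqrt{t-\tau}$ and available radius $\sqrt{t-\tau}/(K\sqrt{2q})$. So it is a $12qK$-corridor.

After at most $q_{A+4}$ repetitions we obtain a $K$-corridor with fewer than $2^{2N+2}$ gaps and $K\le CM^{3/2}$, where $C$ depends only on $N_0$, $d$ and $A$.

\smallskip
\emph{Step 3: bounding the complexity.}
Consider a half-gap $[\tau,\tau+L]$ with $\tau\in\T$; the half-gaps to the left of a knot are symmetric. The function $\sigma\mapsto w(\tau+\sigma^2)$ is $2K$-Lipschitz on $[0,\sqrt L]$. Its graph lies in
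\[
S=\{(\sigma,x):B(x,|\sigma|/K)\subset D_{\tau+\sigma^2}\},
\]
which is open because $D$ is open. Choose a subdivision of $[0,\sqrt L]$ so fine that the chords between consecutive points of the graph lie in $S$.
Lemma~\ref{lem:shortcut}(b) joins the two ends by at most $N$ arcs and $N$ chords, which together form the graph of a $6K$-Lipschitz function $y$. Replace $w(t)$ by $y(\sqrt{t-\tau})$.

Doing this on each half-gap gives a $3K$-corridor. Its complexity and its number of knots are bounded in terms of $N$ and $d$ only.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trop}]
(a) The logarithmic limit set of $W\subset(0,\infty)^{p+1}$ is the set of limits of $\epsilon_i\log x_i$ with $x_i\in W$ and $\epsilon_i\downarrow0$.
For semialgebraic $W$, Alessandrini \cite{Al} shows that it is a finite union of closed polyhedral cones, and that it is the image under the valuation of the extension of $W$ to a real closed valued field. Such an image is defined by linear inequalities with integer slopes \cite[Theorem 3.1]{AGS}, so the cones can be taken rational.

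Split $S$ according to the signs of the $y_j$, and map each part by $(n,y)\mapsto(n,|y_1|\vee1,\dots,|y_p|\vee1)$. Intersect the logarithmic limit set of the image with the hyperplane on which the first coordinate is $1$, and restore the signs. The union of the resulting sets is $\Trop(S)$.

(b) Let $K(n)$ be the infimum of the numbers $K\ge1$ for which there is a point $(n,y)\in S$ with
\[
|y_j|\le K\quad\text{if }a_j=0,\qquad K^{-1}\le\sign(a_j)\,y_j\,n^{-|a_j|}\le K\quad\text{if }a_j\ne0 .
\]
This function is definable in the real field with all power functions. That structure is o-minimal, and in it every eventually positive definable function of one variable is asymptotic to a constant times a power \cite{Mi1,Mi2}.
Along some sequence $n\to\infty$ we have $K(n)=n^{o(1)}$. Hence $K(n)$ is finite for all large $n$, and the power is zero. So $K(n)$ is bounded for large $n$.
\end{proof}

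\subsection{Proofs for Section \ref{sec:principle}}

We use three elementary estimates on $X$, Lemmata~\ref{lem:modulus}--\ref{lem:follow}, which are proved in Section~\ref{sec:support}.
Note that $\log n=o(v_n)$ and $v_n=n^{o(1)}$. By Assumption~\ref{ass}(a), there is a $c>0$ such that, for all $\eta>0$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}v_n^{-1}\log\nu(|z|>n^\eta)\le-c\eta^\gamma .
\end{equation}
In particular, $\sup_{t\le1}|X(t)|$ has moments of all orders.

\begin{proposition}\label{prop:lower}
Consider a scenario sequence with exponents $a$ and bundles $\mathcal B_n$, and let $\eta>0$. For large $n$,
\[
\P\big(d_n(X,\mathcal B_n)\le n^\eta\big)\ge n^{-C}\prod_{i:\,a_i\ne0}\nu\big(B(z_i,n^{\eta/2})\big)\ge\exp\big(-(\Psi(a)+o(1))v_n\big).
\]
The same holds along a subsequence if the scenarios are only given along it.
\end{proposition}

\begin{proof}
The second inequality is Assumption~\ref{ass}(b). Deleting the jumps with $a_i=0$ moves every path of the bundle by $n^{o(1)}$, so we may assume that all $a_i\ne0$. Put $\Delta=n^{\eta/2}$.

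Let $X^\circ$ be a copy of $X$. Let $E$ be the event that $|X^\circ-w|\le\rho_\T/K+C$ on $[0,n]$ and that $X^\circ$ oscillates by at most $\Delta$ on each interval $[j-1,j]\subset[0,n]$. By Lemma~\ref{lem:follow} and the finiteness of all moments, $\P(E)\ge n^{-C}$.

The integers $j_i=\min(\lceil\tau_i\rceil+i-1,\ n-k+i)$ are strictly increasing, lie in $[1,n]$, and satisfy $|j_i-\tau_i|\le k$. Construct $X$ from $X^\circ$ by resampling independently the segments over the intervals $[j_i-1,j_i]$.
Let $E_i$ be the event that the $i$-th new segment has exactly one jump of norm greater than $1$, that this jump lies in $B(z_i,\Delta)$, and that the rest of the segment is bounded by $C$. Then $\P(E_i)\ge c\,\nu(B(z_i,\Delta))$, and the events $E,E_1,\dots,E_k$ are independent.

Suppose that they all occur, and let $\tau_i'\in(j_i-1,j_i)$ be the times of these jumps. Let $\lambda$ be the piecewise linear homeomorphism of $[0,n]$ with $\lambda(\tau_i)=\tau_i'$. Then $\|\lambda-\mathrm{id}\|\le k+1$, and
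\[
\Big\|X\circ\lambda-X^\circ-\sum_iz_i\one_{[\tau_i,n]}\Big\|=O(\Delta).
\]
Let $\tilde X$ interpolate $X^\circ$ linearly between the integers. Let $\zeta(t)$ be the point of $B(0,\rho_\T(t)/K)$ nearest to $\tilde X(t)-w(t)$. Then $\zeta$ is continuous and $\|X^\circ-w-\zeta\|=O(\Delta)$. Hence $d_n(X,\xi_0+\zeta)=O(\Delta)$, and $\xi_0+\zeta\in\mathcal B_n$.
\end{proof}

We now define the polyhedra. Say that a scenario is \emph{certified at level $u$} if there are $\theta$ with $(n,\theta)\in\Theta$ and knots $t_1\le\dots\le t_m$ such that
\begin{equation}\label{eq:cert}
\begin{aligned}
&g(n,\theta;\xi_0[t_1],\dots,\xi_0[t_m])\le u,\qquad h(n,\theta;\xi_0[t])\le u\quad\text{for }t\in\T,\\
&h(n,\theta;t,x,x,\xi_0(n))\le u\quad\text{for }t\in[0,n]\setminus\T\text{ and }x\in B(\xi_0(t),\rho_\T(t)/K).
\end{aligned}
\end{equation}
Then $V_n(\theta,\bt;\xi)\le u$ on the whole bundle, because $\zeta$ is continuous and vanishes on $\T$.

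Let $N_0$ bound the complexity of the sets $\{(t,x):h(n,\theta;t,x,x,y)<u\}$ for all $n,\theta,y,u$, and let $N_1$ be given by Proposition~\ref{prop:corridor}.
Choose $N_k^*$ to bound the number of knots and the complexity of any concatenation of $k+m+1$ or fewer translates of the corridors in that proposition.
Let $\mathcal S_k$ be the set of points $(n,K,u,z_1,\dots,z_k)$, with $n>1$ real, for which there is a scenario on $[0,n]$ with the following properties:
\begin{itemize}
\item it has constant $K$ and jumps $z_1,\dots,z_k$, and it is certified at level $u$;
\item it has at most $N_k^*$ knots, and $w$ is semialgebraic of complexity at most $N_k^*$.
\end{itemize}
Such functions $w$ are described by finitely many real coefficients, and they are piecewise $C^1$. So all these conditions are first-order, and $\mathcal S_k$ is semialgebraic. Put
\[
\Pi_k=\{(s,a):\ (0,s,a)\in\Trop(\mathcal S_k)\}.
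\]
By Lemma~\ref{lem:trop}(a), this is a finite union of closed rational polyhedra. By Lemma~\ref{lem:trop}(b), every $(s,a)\in\Pi_k$ is attained by a sequence of certified scenarios; the zero in the first coordinate is what keeps $K$ bounded.

Let $\ell_n(u_n)\to s\neq0$ and $0<\eta<(|s|\wedge1)/3$. Call a jump \emph{large} if its norm exceeds $n^\eta$. For $F\subset(\R^d)^k$, let $E_{n,k}(F)$ be the event that $\Phi_n(X)\le u_n$, that $X$ has exactly $k$ large jumps $z_1,\dots,z_k$ in $[0,n]$, and that $(\ell_n(z_1),\dots,\ell_n(z_k))\in F$.

\begin{proposition}\label{prop:upper}
If $F$ is compact and $\{s\}\times F$ is disjoint from $\Pi_k$, then $\P(E_{n,k}(F))\le\exp(-n^c)$ for some $c>0$ and all large $n$.
\end{proposition}

\begin{proof}
The set $\Trop(\mathcal S_k)$ is closed and misses the compact set $\{0\}\times\{s\}\times F$. So it also misses $\{4\epsilon\}\times\{s\}\times F$ for some $\epsilon\in(0,\eta)$. Put $u=u_n+n^{3\eta}$, and note that $\ell_n(u)\to s$. For large $n$, there is therefore no $z$ with $\ell_n(z)\in F$ and
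\begin{equation}\label{eq:member}
(n,n^{4\epsilon},u,z_1,\dots,z_k)\in\mathcal S_k .
\end{equation}
Let $\Omega_n$ be the event that the conclusions of Lemmata~\ref{lem:modulus} and \ref{lem:rough} hold, the latter for degree $N_0^2$, and that $X(n-)=X(n)$. Its complement has probability at most $2\exp(-n^{\epsilon/2})$. It suffices to prove \eqref{eq:member} on $E_{n,k}(F)\cap\Omega_n$ for large $n$.

\smallskip
\emph{Smoothing the path.}
Write $X=Y_n+R_n$, where $Y_n$ is the sum of the large jumps, and let $\tau_1<\dots<\tau_k$ be their times. Put $\Delta=n^{2\eta}$. Cut $[0,n]$ into equal intervals of length between $\Delta$ and $2\Delta$, and let $\tilde R$ interpolate $R_n$ linearly on this grid. By Lemma~\ref{lem:modulus},
\[
|\tilde R(t)-\tilde R(t')|\le6n^\epsilon\sqrt{|t-t'|},\qquad\|\tilde R-R_n\|\le3n^{\epsilon+\eta}\le\Delta .
\]
Let $f=Y_n+\tilde R$. Then $\|f-X\|\le\Delta$, $f(0)=0$ and $f(n)=X(n)$.

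\smallskip
\emph{The domain.}
Choose $\theta$ and $\bt$ with $V_n(\theta,\bt;X)\le u_n+1$. Let
\[
D=\{(t,x):h(n,\theta;t,x,x,X(n))<u\}.
\]
This is an open set of complexity at most $N_0$. Taking one-sided limits in time shows that $h(n,\theta;t,x,x,X(n))\le u_n+1$ for both $x=X(t)$ and $x=X(t-)$. Since $h$ is Lipschitz and $\Delta=o(n^{3\eta})$,
\begin{equation}\label{eq:room}
B(X(t),2\Delta)\cup B(X(t-),2\Delta)\subset D_t\qquad\text{for all }t\in[0,n].
\end{equation}

\smallskip
\emph{The corridors.}
Cut $[0,n]$ at the times $\tau_i$ and $t_j$. On each resulting closed interval $U$, consider $f$ with its left limit as the value at the right endpoint. We check the hypotheses of Proposition~\ref{prop:corridor} with $M=n^{2\epsilon}$ and $A=\lceil1/(2\epsilon)\rceil$.

Condition (a) was shown above, and (b) follows from \eqref{eq:room}. If $\sqrt{|U'|}/M\le\Delta$, then (c) also follows from \eqref{eq:room}.
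Otherwise $|U'|\ge n^{2\epsilon}$. Apply Lemma~\ref{lem:rough} to the product of the nonzero polynomials that define $D$. It gives a time $t$ in the interior of $U'$ at which each of them has constant sign on the ball $B(X(t),n^{-\epsilon}\sqrt{|U'|})$. The center of this ball lies in $D_t$, so the whole ball does. The ball contains $B(f(t),\sqrt{|U'|}/M)$, because $\Delta+\sqrt{|U'|}/M\le2\sqrt{|U'|}/M$. This proves (c).

Proposition~\ref{prop:corridor} now gives a corridor over each $U$ with constant $Cn^{3\epsilon}\le n^{4\epsilon}$. Together with the jumps $z_i$, these corridors form a scenario with $K=n^{4\epsilon}$ that obeys the bound $N_k^*$.
Its central path satisfies $\xi_0[t]=f[t]$ at all the times $\tau_i$ and $t_j$, and $|f[t]-X[t]|=O(\Delta)$. This gives the conditions in \eqref{eq:cert} on $g$, and on $h$ at the times $\tau_i$. The remaining conditions hold because the corridors lie in $D$. This proves \eqref{eq:member}.
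\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bound.}
Let $(s',a)$ be attainable with $s'<s$, and let $u_n'$ be the corresponding levels. There is an $\eta>0$ such that $u_n-u_n'\ge n^{2\eta}$ for large $n$. By \eqref{eq:lip}, the inequality $d_n(X,\mathcal B_n)\le n^\eta$ then implies $\Phi_n(X)\le u_n$. Proposition~\ref{prop:lower} gives the lower bound in (i).

\smallskip
\emph{Upper bound.}
Let $s\neq0$, and let $\eta$ be as before Proposition~\ref{prop:upper}. We claim that, for closed $F\subset(\R^d)^k$,
\begin{equation}\label{eq:upperF}
\limsup_{n\to\infty}v_n^{-1}\log\P(E_{n,k}(F))\le-\inf\{\Psi(a):a\in F,\ (s,a)\in\Pi_k\}.
\end{equation}
Let $b$ be smaller than this infimum. The set $F\cap\{\Psi\le b\}$ is compact, so it has a bounded open neighborhood $O$ with $(\{s\}\times\bar O)\cap\Pi_k=\emptyset$. By Proposition~\ref{prop:upper}, the event $E_{n,k}(\bar O)$ is negligible.
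Counting $k$-tuples of jumps gives
\[
\P(E_{n,k}(F\setminus O))\le n^k\,\nu^{\otimes k}\{z:\ell_n(z)\in F\setminus O\}.
\]
The bound in Assumption~\ref{ass}(a) extends to $\nu^{\otimes k}$: use \eqref{eq:tail} to pass to a compact set, and cover that set by finitely many products of small balls. Since $\Psi>b$ on the closed set $F\setminus O$, we obtain \eqref{eq:upperF}.

The probability that there are more than $k_0$ large jumps is at most $(n\,\nu(|z|>n^\eta))^{k_0+1}$. Given $b<\infty$, by \eqref{eq:tail} this is eventually at most $e^{-bv_n}$ for some $k_0=k_0(\eta,b)$. Let
\[
I_0(s)=\inf\{\Psi(a):k\le k_0,\ (s,a)\in\Pi_k\}.
\]
Then $I_0\ge I$, because the points of $\Pi_k$ are attainable, and
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}v_n^{-1}\log\P(\Phi_n(X)\le u_n)\le-\min(b,I_0(s))\le-\min(b,I(s)).
\end{equation}
Letting $b\to\infty$ gives the upper bound $-I(s)\le-I(s+)$ for $s\ne0$. For $s=0$, compare $u_n$ with $n^\delta$ and let $\delta\downarrow0$. This proves (i).

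\smallskip
\emph{Part (ii).}
Take $\eta=(\delta\wedge1)/7$, so that the same $k_0$ works for all levels $s'$ with $|s'|\ge\delta/2$. The sets $\Pi_k$ are closed and $\Psi$ has compact sublevel sets. So $I_0$ is lower semicontinuous, and the infimum defining it is attained when it is finite.
Let $|s|\ge\delta$ and $I(s)<b$. For $s'>s$ close to $s$, the lower bound in (i) and \eqref{eq:upper} give $\min(b,I_0(s'))\le I(s'-)\le I(s)$. Letting $s'\downarrow s$ yields $I_0(s)\le I(s)$.

\smallskip
\emph{Part (iii).}
Take $b>I(s)$. For each $k\le k_0$, apply \eqref{eq:upperF} to the set $F$ of points at distance at least $\epsilon$ from the set in (iii). The infimum in \eqref{eq:upperF} is attained or infinite, so it is strictly larger than $I(s)$. By (i), the conditioning event has rate exactly $I(s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qp}]
By (ii) and \eqref{eq:lognormal}, $I(s)$ is the minimum of $\frac12\sum_ib_i^{\mathsf T}\Sigma^{-1}b_i$ subject to $k\le k_0$ and $(s,b_1^+,\dots,b_k^+)\in\Pi_k$. These constraints define finitely many rational polyhedra in $(s,b)$.
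On each of them, the minimizer for given $s$ is the $\Sigma^{-1}$-orthogonal projection of the origin onto the affine hull of a face. It is thus given by one of finitely many affine functions of $s$, each valid on an interval. These functions have rational coefficients if $\Sigma$ is rational.
\end{proof}

\subsection{Proofs for Sections \ref{sec:convex}--\ref{sec:light}}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Theorem~\ref{thm:main}(i), it suffices to prove that $I(0-)\le I(0+)$. We may assume that $I(0+)<\infty$. Fix $\delta\in(0,1/2)$.
By Theorem~\ref{thm:main}(ii), there is a scenario sequence of cost $I(\delta)$ that is certified at levels $u_n=n^{\delta+o(1)}$.

Let $\theta,\bt$ be as in \eqref{eq:cert}. Since $V_n(\theta,\bt;\xi_0)\le u_n\le cn$, the Slater condition provides a step function $\xi^*$. Move its jump times slightly, by a time change that fixes the $t_j$, so that they differ from all the $\tau_i$. We still have $V_n(\theta,\bt;\xi^*)\le-cn/2$.

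Let $\lambda=n^{2\delta-1}$. Form a new scenario with central path $(1-\lambda)\xi_0+\lambda\xi^*$ and constant $2K$, adding the jump times of $\xi^*$ to the knots. Every path in the new bundle has the form $(1-\lambda)\xi+\lambda\xi^*$ with $\xi$ in the old bundle. By convexity, on the new bundle
\[
\Phi_n\le(1-\lambda)u_n-cn^{2\delta}/2\le-cn^{2\delta}/4 .
\]
The new jumps lie in $\mathcal C\cap B(0,Cn^{2\delta})$. Along a subsequence, their number and their positions among the $\tau_i$ are constant, and their exponents converge. Since $\mathcal C$ is cheap, the total cost is at most $I(\delta)+C'\delta^\gamma$, where $C'$ does not depend on $\delta$.

By Proposition~\ref{prop:lower} with $\eta=\delta$ and by \eqref{eq:lip},
\[
\limsup_{n\to\infty}v_n^{-1}\log\P(\Phi_n(X)\le-n^\delta)\ge-I(\delta)-C'\delta^\gamma .
\]
Comparing with \eqref{eq:upper} gives $I(-\delta)\le I(\delta)+C'\delta^\gamma$. Let $\delta\downarrow0$.
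\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Fix $y$, and let $p_n(\epsilon)=\P(|\ell_n(F_n(X))-y|_\infty<\epsilon)$. The statistic $F_n$ is Lipschitz for $d_n$, uniformly in $n$. So \eqref{eq:ell} and Proposition~\ref{prop:lower}, with $\eta=\epsilon/4$, give
\begin{equation}\label{eq:loc1}
\liminf_{n\to\infty}v_n^{-1}\log p_n(2\epsilon)\ge-I_{F,\epsilon}(y).
\end{equation}

For the reverse bound, take a closed box $Q$ with nonzero rational endpoints that lies between the cubes of half-sides $\epsilon$ and $2\epsilon$ centered at $y$. The set $\Theta=\{(n,\mu):\ell_n(G(n;\mu))\in Q\}$ is semialgebraic. Put
\[
\Phi_n(\xi)=\inf_{\mu:(n,\mu)\in\Theta}\ \max_j|M_j(\xi)-\mu_j| .
\]
This functional is tame. Indeed, $\max_j(M_j-\mu_j)$ is a supremum over one time, and $\max_j(\mu_j-M_j)$ is an infimum over $p$ times, whose order can be recorded in $\theta$.

Let $\delta=\epsilon/3$. We have $p_n(\epsilon)\le\P(\Phi_n(X)\le n^\delta)$. By \eqref{eq:ell}, on a bundle where $\Phi_n\le n^{\delta+o(1)}$ we have $|\ell_n(F_n)-y|_\infty\le3\epsilon$ for large $n$. Hence \eqref{eq:upper} gives
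\begin{equation}\label{eq:loc2}
\limsup_{n\to\infty}v_n^{-1}\log p_n(\epsilon)\le-I(\delta)\le-I_{F,3\epsilon}(y).
\end{equation}
By \cite[Theorem 4.1.11]{DZ}, the bounds \eqref{eq:loc1} and \eqref{eq:loc2} imply the weak LDP with rate function $I_F$.

It remains to prove exponential tightness \cite[Lemma 1.2.18]{DZ}. The value of $F_n$ at the zero path is semialgebraic in $n$, so $|F_n(X)|\le n^C+C\|X\|$. By Lemma~\ref{lem:modulus} with $\epsilon=1/2$ and by \eqref{eq:tail}, for $\eta\ge1$,
\[
\limsup_{n\to\infty}v_n^{-1}\log\P(\|X\|>n^{\eta+1})\le-c\eta^\gamma .
\]
Letting $\eta\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Assumption~\ref{ass} holds with $r(x)=x^2$ and with $\Psi=\infty$ away from the origin. Let $s_*$ be the infimum of the levels $s$ that are attainable with no jumps.
For $s>s_*$, the lower bound follows from \eqref{eq:lip} and Proposition~\ref{prop:lower} with $k=0$.

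If $s\ne0$ and $s\notin\Pi_0$, then Proposition~\ref{prop:upper} with $k=0$ gives the upper bound, since a large jump occurs with probability at most $n\exp(-n^{\kappa\eta})$. This covers every nonzero $s<s_*$, and the case $s=0<s_*$ follows by monotonicity.

Finally, the two bounds show that $\Pi_0$ contains every nonzero $s>s_*$. So if $s_*$ is finite, it is the least point of $\Pi_0$ and is rational.
\end{proof}

\subsection{Supporting lemmata}\label{sec:support}

These lemmata use only that $X$ is centered, has nonsingular covariance, and has moments of all orders.

\begin{lemma}\label{lem:modulus}
Let $\eta>0$ and $\epsilon\in(0,1)$. Let $R_n$ be $X$ minus the sum of its jumps of norm greater than $n^\eta$. For large $n$, outside an event of probability at most $\exp(-n^{\epsilon/2})$,
\[
|R_n(t)-R_n(t')|\le n^\epsilon\big(\sqrt{|t-t'|}+n^\eta\big)\qquad\text{for all }t,t'\in[0,n].
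\]
\end{lemma}

\begin{proof}
Since all moments are finite, $|\E R_n(t)|\le1$ on $[0,n]$ for large $n$. The martingale $H=R_n-\E R_n$ has jumps bounded by $2n^\eta$ and bounded variance per unit time. So each coordinate satisfies $\E e^{\lambda H_i(1)}\le e^{C\lambda^2}$ for $|\lambda|\le n^{-\eta}$.
For integers $j\ge0$ and $L\ge1$, Doob's inequality with $|\lambda|=(\sqrt L+n^\eta)^{-1}$ gives
\[
\P\Big(\sup_{t\le L}|H(j+t)-H(j)|>\tfrac18n^\epsilon(\sqrt L+n^\eta)\Big)\le Ce^{-cn^\epsilon}.
\]
Take a union bound over $j,L\le n$. Any two times $t,t'$ lie in an interval with integer endpoints and length at most $|t-t'|+2$.
\end{proof}

\begin{lemma}\label{lem:rough}
Fix $N\ge1$ and $\epsilon\in(0,1/2)$. For large $n$, the following holds outside an event of probability at most $\exp(-n^{\epsilon/2})$.
For every interval $U\subset[0,n]$ with $|U|\ge n^{2\epsilon}$ and every nonzero polynomial $P(t,x)$ of degree at most $N$, there is a time $t$ in the interior of $U$ such that $P(t,\cdot)$ has no zero in $B(X(t),n^{-\epsilon}\sqrt{|U|})$.
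\end{lemma}

\begin{proof}
Choose finitely many points $(t_i,x_i)\in(0,1)\times\R^d$ with distinct times such that no nonzero polynomial of degree at most $N$ vanishes at all of them. This can be done one point at a time, lowering the dimension of the space of vanishing polynomials at each step.
The unit sphere of the space of polynomials is compact. Hence there is a $c>0$ such that, for every nonzero $P$, some $P(t_i,\cdot)$ has no zero in $B(x_i,2c)$.

For integers $j,L$, call the block $[j,j+L]$ good if
\[
|X(j+Lt_i)-X(j)-\sqrt L\,x_i|<c\sqrt L\qquad\text{for all }i .
\]
By the central limit theorem, a block is good with probability bounded below for all large $L$. Blocks with disjoint interiors are independent.
Affine changes of variables preserve the degree. So a good block contains, for every $P$, an interior time $t$ such that $P(t,\cdot)$ has no zero in $B(X(t),c\sqrt L)$.

Given $U$, let $L=\lfloor n^{-\epsilon}|U|\rfloor\ge n^\epsilon-1$. For large $n$ we have $c\sqrt L\ge n^{-\epsilon}\sqrt{|U|}$, and $U$ contains $\lceil n^\epsilon/2\rceil$ consecutive blocks of length $L$. There are at most $n^2$ such runs of blocks in $[0,n]$. Each run contains no good block with probability at most $\exp(-c'n^\epsilon)$.
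\end{proof}

\begin{lemma}\label{lem:follow}
For all $K\ge1$ and $q\ge1$ there is a $C$ with the following property. Let $n\ge2$, and let $\T\subset[0,n]$ contain $0$ and $n$ and have at most $q$ gaps. Let $w$ be absolutely continuous with $w(0)=0$ and $|w'|\le K/\rho_\T$ a.e. Then
\[
\P\big(|X(t)-w(t)|\le\rho_\T(t)/K+C\text{ for all }t\in[0,n]\big)\ge n^{-C}.
\]
\end{lemma}

\begin{proof}
Extend $w$ by a constant after time $n$. Let $\kappa=1/(3K)$ and $\phi(t)=\dist(t,\T)+H$, where $H\ge6$ is chosen below.
Put $n_0=0$, $L_i=\lfloor\phi(n_{i-1})/2\rfloor$ and $n_i=n_{i-1}+L_i$, stopping when $n_i\ge n$.
Since $\phi$ is $1$-Lipschitz, we have $L_i\le\phi\le5L_i$ on $[n_{i-1},n_i]$, and $L_{i-1}\le3L_i$. The number of blocks is therefore at most $1+5\int_0^ndt/\phi(t)=O(\log n)$.

Let $e_i=X(n_i)-w(n_i)$, so that $e_0=0$. Let $E_i$ be the event that
\[
\big|X(n_{i-1}+tL_i)-w(n_{i-1}+tL_i)-(1-t)e_{i-1}\big|<\kappa\sqrt{L_i}\qquad\text{for all }t\in[0,1].
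\]
On $E_{i-1}$ we have $|e_{i-1}|\le\kappa\sqrt{3L_i}$. Given the past, $E_i$ then asks the rescaled increment of $X$ over the block to stay within $\kappa$ of the function
\[
t\mapsto\big(w(n_{i-1}+tL_i)-w(n_{i-1})-te_{i-1}\big)/\sqrt{L_i}.
\]
By \eqref{eq:holder}, these functions lie in a compact set of continuous paths starting at $0$, which depends only on $K$ and $q$.
Cover this set by finitely many balls of radius $\kappa/2$. Since $L_i\ge H/3$, Donsker's theorem and the full support of Brownian motion show that, for large $H$, the conditional probability of $E_i$ is bounded below by a positive constant.

All the $E_i$ therefore occur with probability at least $n^{-C}$. On that event, $|X-w|\le3\kappa\sqrt\phi\le\rho_\T/K+\sqrt H$ on $[0,n]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} D. Alessandrini. Logarithmic limit sets of real semi-algebraic sets. \emph{Adv. Geom.} 13 (2013), 155--190.

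\bibitem{AGS} X. Allamigeon, S. Gaubert and M. Skomra. Tropical spectrahedra. \emph{Discrete Comput. Geom.} 63 (2020), 507--548.

\bibitem{BBRZ} M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart. Sample path large deviations for L\'evy processes and random walks with Weibull increments. \emph{Ann. Appl. Probab.} 30 (2020), 2695--2739.

\bibitem{BlM} J. Blanchet and K. Murthy. Tail asymptotics for delay in a half-loaded GI/GI/2 queue with heavy-tailed job sizes. \emph{Queueing Syst.} 81 (2015), 301--340.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BM} A. A. Borovkov and A. A. Mogulskii. On large deviation principles in metric spaces. \emph{Sib. Math. J.} 51 (2010), 989--1003.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd edition. Springer, 1998.

\bibitem{DDS} D. Denisov, A. B. Dieker and V. Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.} 36 (2008), 1946--1991.

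\bibitem{GPT} N. Gantert, J. Prochno and P. Tuchel. Large deviations for sums of multivariate stretched-exponential random variables: the few-big-jumps principle. arXiv:2602.01168, 2026.

\bibitem{GT} A. Gulisashvili and P. Tankov. Tail behavior of sums and differences of log-normal random variables. \emph{Bernoulli} 22 (2016), 444--493.

\bibitem{HLMS} H. Hult, F. Lindskog, T. Mikosch and G. Samorodnitsky. Functional large deviations for multivariate regularly varying random walks. \emph{Ann. Appl. Probab.} 15 (2005), 2651--2680.

\bibitem{Ku} K. Kurdyka. On a subanalytic stratification satisfying a Whitney property with exponent 1. In \emph{Real Algebraic Geometry (Rennes, 1991)}, Lecture Notes in Math. 1524, Springer, 1992, 316--322.

\bibitem{KO} K. Kurdyka and P. Orro. Distance g\'eod\'esique sur un sous-analytique. \emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 173--182.

\bibitem{KP} K. Kurdyka and A. Parusi\'nski. Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture. \emph{Adv. Stud. Pure Math.} 43 (2006), 137--177.

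\bibitem{Mi1} C. Miller. Expansions of the real field with power functions. \emph{Ann. Pure Appl. Logic} 68 (1994), 79--94.

\bibitem{Mi2} C. Miller. Exponentiation is hard to avoid. \emph{Proc. Amer. Math. Soc.} 122 (1994), 257--259.

\bibitem{RBZ} C.-H. Rhee, J. Blanchet and B. Zwart. Sample path large deviations for L\'evy processes and random walks with regularly varying increments. \emph{Ann. Probab.} 47 (2019), 3551--3605.

\bibitem{SR} Z. Su and C.-H. Rhee. Sample-path large deviations for L\'evy processes and random walks with lognormal increments. arXiv preprint, October 2024.

\end{thebibliography}

\end{document}
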